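\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{On the bandwidth and treewidth of Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic bandwidth of the Hamming graph on $[n]^d$ in every fixed dimension $d$. It is $\beta_dn^d+O_d(n^{d-1})$, where $\beta_d$ is the probability that a binomial random variable with $d$ trials and mean $\lfloor d/2\rfloor$ equals its mean. For $d=3$ the constant is $4/9$, which closes the gap left by Balogh, Bezrukov, Harper and Seress. The same formula holds for the pathwidth and the treewidth, and we extend it to all powers of Hamming graphs and Johnson graphs. The lower bounds follow from a theorem on components with many edges in dense subhypergraphs of complete multipartite hypergraphs.
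\end{abstract}

\section{Introduction}

The \emph{bandwidth} $\bw(\Gamma)$ of a graph $\Gamma$ is the least $b$ for which the vertices can be numbered $1,\dots,|V(\Gamma)|$ so that the numbers of adjacent vertices differ by at most $b$. In 1966, Harper \cite{H66} showed that the $d$-dimensional hypercube has bandwidth $\sum_{i<d}\binom{i}{\lfloor i/2\rfloor}$. The corresponding question for larger alphabets concerns the \emph{Hamming graph} $\Gamma(n,d)$, whose vertex set is $[n]^d$, with two points adjacent when they differ in one coordinate. That is, how should the cells of an $n\times\dots\times n$ array be numbered so that the numbers in every line stay close together? Berger-Wolf and Reingold \cite{BR} studied this as a problem of sending a number over $d$ channels, one of which may fail.

For $d=2$ the answer is $\binom{n+1}{2}-1$ (see \cite{BR}). At the other extreme, Harper \cite{H03} proved that for even $n$ it is asymptotic to $\sqrt{2/(\pi d)}\,n^d$ as $d\to\infty$. To our knowledge, the leading constant has not been determined for any fixed $d\geq3$. The case $d=3$ was examined by Balogh, Bezrukov, Harper and Seress \cite{BBHS}. They placed the constant between roughly $0.4439$ and $0.4497$, and conjectured that the lower bound could be raised to $4/9$.

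The situation is similar for the pathwidth and treewidth, which satisfy $\tw(\Gamma)\leq\pw(\Gamma)\leq\bw(\Gamma)$ for every graph. Lucena \cite{Luc} determined the treewidth of $\Gamma(n,2)$, and in higher dimensions its order of magnitude is known \cite{CK,WCLL}.

In this note, we find the asymptotics of all three parameters in every dimension. Let
\[
\beta_d=\binom{d}{\lfloor d/2\rfloor}\frac{\lfloor d/2\rfloor^{\lfloor d/2\rfloor}\lceil d/2\rceil^{\lceil d/2\rceil}}{d^d},
\]
so that $\beta_2=\frac12$, $\beta_3=\frac49$, $\beta_4=\frac38$ and $\beta_5=\frac{216}{625}$.

\begin{theorem}\label{thm:hamming}
For all $n,d\geq2$, the Hamming graph $\Gamma=\Gamma(n,d)$ satisfies
\[
\beta_dn^d-1\leq\tw(\Gamma)\leq\pw(\Gamma)\leq\bw(\Gamma)\leq\beta_dn^d+O_d(n^{d-1}).
\]
\end{theorem}

In particular, the lower bound conjectured in \cite{BBHS} holds, even for treewidth, and it is attained asymptotically.

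The proof also handles any number of failing channels. For $1\leq s<d$, let $\Gamma_s(n,d)$ be the graph on $[n]^d$ in which distinct points are adjacent when they differ in at most $s$ coordinates. Let $J_s(n,d)$ be the graph on the $d$-subsets of $[n]$ in which distinct sets are adjacent when they share at least $d-s$ elements. Thus $J_1(n,d)$ is the \emph{Johnson graph}. Its treewidth was determined for $d=2$ by Harvey and Wood \cite{HW}, and up to a constant factor for each fixed $d$ in \cite{FGHT}. For an integer-valued random variable $X$, put $Q_s(X)=\max_{j\in\mathbb Z}\P(j\leq X<j+s)$, and define
\[
\beta(d,s)=\min_{0\leq t\leq1}Q_s(\Bin(d-1,t)).
\]
Note that $0<\beta(d,s)<1$. We will see that $\beta(d,1)=\beta_d$.

\begin{theorem}\label{thm:powers}
Let $1\leq s<d$. The treewidth, pathwidth and bandwidth of $\Gamma_s(n,d)$ all lie between $\beta(d,s)n^d-1$ and $\beta(d,s)n^d+O_d(n^{d-1})$. For $J_s(n,d)$, all three are $\beta(d,s)\binom nd+O_d(n^{d-1})$.
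\end{theorem}

The upper bounds come from a short explicit numbering. For the lower bounds, we look for components with many edges, as in a theorem of Luo \cite{Luo}: a subgraph with a fraction $\delta$ of the edges of a complete multipartite graph has a component with at least a fraction $\delta^2$ of those edges. Its proof measures a component by a weighted count of the host edges that touch it, and compares this count with the number of edges inside by an inequality valid for arbitrary real weights. Our isoperimetric inequality for hypergraphs resembles this comparison.

We identify the edges of a complete $r$-partite $r$-uniform hypergraph $G$ with the points of the product $V_1\times\dots\times V_r$ of its parts. The \emph{$s$-components} of a subhypergraph $H$ are the classes of $E(H)$ obtained by joining edges that differ in at most $s$ coordinates. These are the $(r-s)$-tight components in the sense of \cite{LL}.

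\begin{theorem}\label{thm:main}
Let $1\leq s\leq r$ and $\beta=\beta(r+1,s)$, and let $G$ be a complete $r$-partite $r$-uniform hypergraph. Every subhypergraph $H$ with $|E(H)|>(1-\beta)|E(G)|$ has exactly one $s$-component $H'$ with more than $\frac{1-\beta}{2}|E(G)|$ edges. Moreover, for any two such subhypergraphs $H_1$ and $H_2$, some edge of $H_1'$ and some edge of $H_2'$ differ in at most $s-1$ coordinates.
\end{theorem}

For $s=1$, large components have been studied in connection with tight Hamilton cycles, where the constants $\beta_d$ appear in a construction of Han and Zhao \cite{HZ}. Statements close to Theorem~\ref{thm:main} were proved for graphs by Cooley and Mycroft \cite{CM} and for $3$-uniform hypergraphs by Lang, Schacht and Volec \cite{LSV}. See also the recent work of Lin, Wang, Zhang and Zhou \cite{LWZZ} on higher uniformities. We claim no priority for the existence of a large tight component. It is the second assertion of Theorem~\ref{thm:main} that gives the lower bound on treewidth.

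\begin{corollary}\label{cor:tw}
For $1\leq s<d$, we have $\tw(\Gamma_s(n,d))\geq\beta(d,s)n^d-1$.
\end{corollary}

\begin{proof}
A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge. Every tree decomposition has a bag that meets all members of a given bramble \cite{ST}. Let $\beta=\beta(d,s)$, and consider the sets $\{v\}\times H'$, where $v\in[n]$ and $H$ ranges over the subsets of $[n]^{d-1}$ with more than $(1-\beta)n^{d-1}$ points. By Theorem~\ref{thm:main} with $r=d-1$, these form a bramble in $\Gamma_s(n,d)$.

A set $D$ of fewer than $\beta n^d$ vertices has fewer than $\beta n^{d-1}$ points in some slice $\{v\}\times[n]^{d-1}$. Taking $H$ to be the rest of that slice gives a member of the bramble that avoids $D$. So some bag has at least $\beta n^d$ vertices.
\end{proof}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:width} we construct the numbering and deduce Theorems~\ref{thm:hamming} and~\ref{thm:powers}.

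\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 3}}\label{sec:main}

The main idea is already visible when $r=2$ and $s=1$, where $G$ is a complete bipartite graph and $H$ has density $\delta>\frac59$. Suppose a component of $H$ covers fractions $x$ and $y$ of the two parts, and let $a=xy$. Luo's weighted count, divided by $|E(G)|$, is $f=\frac12(x+y)$, and his inequality says that $f\geq\sqrt a$. The edges of $G$ with exactly one end in the component make up a fraction $2(f-a)$ of $G$, and none of them belongs to $H$. Hence
\[
2(\sqrt a-a)\leq 2(f-a)<\tfrac49,
\]
which excludes the whole interval $\frac19\leq a\leq\frac49$. Luo's theorem provides a component with $a\geq\delta^2>\frac19$, and this component must therefore have $a>\frac49$.

We will show that such an excluded interval exists for all $r$ and $s$, and that it is wide enough to force two large components close together. Luo finds his component by averaging, using the fact that the weighted counts of the components add up to $|E(G)|$. In a hypergraph, a missing edge can touch many components. We will instead prove the inequality for all vertex weights, and then move the weights continuously onto a single edge.

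For the rest of this section, fix $1\leq s\leq r$, and put
\[
\beta=\beta(r+1,s),\qquad \alpha=\frac{1-\beta}{2}.
\]
A \emph{weighted product} is a set $\Omega=V_1\times\dots\times V_r$ with finite factors, together with a product probability measure $\mu=\mu_1\times\dots\times\mu_r$. Zero weights are allowed. For $A\subseteq\Omega$, let $N^k(A)$ be the set of points within Hamming distance $k$ of $A$. Write $N=N^1$ and $\partial A=N^s(A)\setminus A$. We call $A$ \emph{thin} if $\mu(\partial A)<\beta$. The analogue of the weighted count is $\mu(A)+\frac12\mu(\partial A)$, and $\alpha$ is the measure at which a set with boundary $\beta$ has weighted count $\frac12$. When the factors are linearly ordered, an \emph{up-set} is a set closed under increasing any coordinate.

A \emph{Bernoulli sum with $r$ trials} is an integer plus a sum of $r$ independent $\{0,1\}$-valued random variables, which need not be identically distributed. Its negative is again such a sum. Its probabilities $p_j$ are supported on an interval, on which $p_j^2>p_{j-1}p_{j+1}$ by Newton's inequalities. In particular, the sequence $p_j+\dots+p_{j+s-1}$, whose differences are $p_{j+s}-p_j$, is unimodal. We need the following technical lemma, which we prove at the end of the section.

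\begin{lemma}\label{lem:bernoulli}
Let $X$ be a Bernoulli sum with $r$ trials, and let $p_j=\P(X=j)$.
\begin{enumerate}
\item[(a)] We have $Q_s(X)\geq\beta$.
\item[(b)] If $\P(j\leq X<j+s)>0$ and $p_{j+s}\geq p_j$, then $\P(X\geq j+s)\geq\P(X<j)$.
\end{enumerate}
\end{lemma}

We begin with a \emph{weighted cube}, meaning $\{0,1\}^r$ with weights $\mu_i(1)=t_i\in(0,1)$. Let $U,\xi_2,\dots,\xi_r$ be independent, where $U$ is uniform on $(0,1)$ and $\xi_i$ has distribution $\mu_i$, and let
\[
W=U+\xi_2+\dots+\xi_r,\qquad T(y)=\P(W>y).
\]
The next lemma is a version, for unequal weights, of an inequality of Bollob\'as and Leader \cite{BL}.

\begin{lemma}\label{lem:cube}
If $A$ is a nonempty up-set in a weighted cube and $\mu(A)\geq T(y)$, then $\mu(N^k(A))\geq T(y-k)$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Write $T_r=T$ to indicate the dimension. This function is piecewise linear and maps $[0,r]$ bijectively onto $[0,1]$. Define $\Phi_r$ on $[0,1]$ by $\Phi_r(T_r(y))=T_r(y-1)$ for $0\leq y\leq r$. Then
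\begin{equation}\label{eq:shift}
\Phi_r(T_r(y))\geq T_r(y-1)\qquad\text{for all real }y.
\end{equation}
On the piece corresponding to $j<y<j+1$, the slope of $\Phi_r$ is $p_{j-1}/p_j$, where $p$ is the distribution of $\xi_2+\dots+\xi_r$. This ratio increases with $j$, so $\Phi_r$ is nondecreasing and concave. Since $N(A)$ is again a nonempty up-set, it suffices by \eqref{eq:shift} to prove that $\mu(N(A))\geq\Phi_r(\mu(A))$.

We use induction on $r$. If $r=1$, then $N(A)$ is the whole cube. For $r>1$, let $t=t_r$ and $\Phi=\Phi_{r-1}$. Let $A_0\subseteq A_1$ be the two sections of $A$ in the last coordinate, with measures $a_0\leq a_1$. The corresponding sections of $N(A)$ are $N(A_0)\cup A_1$ and $N(A_1)$. Choose $y\in[0,r]$ with $\mu(A)=T_r(y)$, and put $b_0=T_{r-1}(y)$ and $b_1=T_{r-1}(y-1)$. Conditioning on $\xi_r$ and using \eqref{eq:shift} gives
\[
(1-t)a_0+ta_1=(1-t)b_0+tb_1,\qquad T_r(y-1)\leq(1-t)b_1+t\Phi(b_1).
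\]
If $a_1\geq b_1$, then $\mu(N(A))\geq(1-t)a_1+t\Phi(a_1)\geq T_r(y-1)$. Otherwise, we have $b_0<a_0\leq a_1<b_1$, so both sections are nonempty. By induction and concavity,
\[
\mu(N(A))\geq(1-t)\Phi(a_0)+t\Phi(a_1)\geq(1-t)\Phi(b_0)+t\Phi(b_1).
\]
This is at least $T_r(y-1)$, because $\Phi(b_0)\geq b_1$.
\end{proof}

We can now locate the excluded interval. Its endpoints depend on the weights, but it always contains $\alpha$.

\begin{lemma}\label{lem:gap}
For every weighted cube there are real numbers $y_1$ and $y_2\geq y_1+1$ such that
\[
T(y_2)\leq\alpha\leq T(y_1),\qquad T(y_2-s)=T(y_2)+\beta,
\]
and no nonempty thin up-set has measure in $[T(y_2),T(y_1)]$.
\end{lemma}

\begin{proof}
Let $h(y)=T(y-s)-T(y)=\P(y-s<W\leq y)$. This function has compact support and is the piecewise linear interpolation of the unimodal sequence $(h(j))_{j\in\mathbb Z}$. For every real $y$, the variable $X_y=\lceil W-y\rceil$ is a Bernoulli sum with $r$ trials, and
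\[
h(y+j)=\P(j-s<X_y\leq j)\qquad\text{for all }j\in\mathbb Z.
\]
By Lemma~\ref{lem:bernoulli}(a), the set $\{h\geq\beta\}$ meets every translate of $\mathbb Z$. It is therefore an interval $[y_1,y_2]$ of length at least $1$, and $h(y_1)=h(y_2)=\beta$.

Let $X=X_{y_1}$. The inequality $h(y_1+1)\geq h(y_1)$ says that $\P(X=1)\geq\P(X=1-s)$. So Lemma~\ref{lem:bernoulli}(b) gives $\P(X\geq1)\geq\P(X\leq-s)$. These two probabilities add up to $1-\beta$, and the first is $T(y_1)$. Hence $T(y_1)\geq\alpha$.

Now let $X=X_{y_2}$. The inequality $h(y_2-1)\geq h(y_2)$ says that $\P(X=-s)\geq\P(X=0)$. Applying Lemma~\ref{lem:bernoulli}(b) to $-X$ gives $\P(X\leq-s)\geq\P(X\geq1)$, and so $T(y_2)\leq\alpha$.

Finally, if a nonempty up-set $A$ has measure $T(y)$ with $y\in[y_1,y_2]$, then Lemma~\ref{lem:cube} yields $\mu(\partial A)\geq h(y)\geq\beta$.
\end{proof}

To pass from a general weighted product to a cube, we first compress the sets and then concentrate each weight on two points. Harper \cite{H99} used a reduction of this kind for the isoperimetric problem on Hamming graphs. We need to treat several sets at once, and to make the second step continuous.

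\begin{lemma}\label{lem:compress}
For every weighted product $\Omega$, there is a weighted product $\Omega^*$ with linearly ordered factors and a map $A\mapsto A^*$ from subsets of $\Omega$ to up-sets of $\Omega^*$ that preserves measure and inclusion, and satisfies $N^k(A^*)\subseteq(N^k(A))^*$ for all $k$. In particular, if $A$ is thin, then so is $A^*$.
\end{lemma}

\begin{proof}
It is enough to consider $k=1$. Cut the $i$th factor of $(0,1]^r$ into half-open intervals of lengths $\mu_i(v)$, for $v\in V_i$, and replace each set by the corresponding union of boxes. This preserves measure and inclusion, and the neighborhood of the image of $A$ lies in the image of $N(A)$.

For a finite union $A$ of half-open boxes, let $C_iA$ be obtained by replacing its section on each line in direction $i$ by the interval $(1-a,1]$ of the same length $a$. This operation preserves measure and inclusion. It makes the set closed upwards in direction $i$, and it preserves that property in every other direction.

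We claim that $N(C_iA)\subseteq C_iN(A)$. Consider a line in direction $i$. If $A$ meets it, then $N(A)$ contains the whole line, and there is nothing to prove. Otherwise, the section of $N(C_iA)$ is an interval ending at $1$, whose length is the largest length of a section of $A$ on an adjacent parallel line. The section of $N(A)$ is at least this long, which proves the claim.

Now put $A^*=C_r\cdots C_1A$. The finitely many sets obtained in this way are unions of cells of a common finite grid, and we take these cells to be the points of $\Omega^*$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $P$ and $Q$ be subsets of a weighted product. The weights can be varied continuously, keeping $\mu(P)$ constant and never increasing $\mu(Q)$, until every $\mu_i$ is supported on at most two points.
\end{lemma}

\begin{proof}
We treat the coordinates in turn. With the other weights fixed, both $\mu(P)$ and $\mu(Q)$ are linear in $\mu_i$. The distributions on $V_i$ giving the current value of $\mu(P)$ form a polytope, each of whose vertices has support of size at most two. Move $\mu_i$ along a segment to a vertex minimizing $\mu(Q)$.
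\end{proof}

Suppose that the factors are ordered and that each $\mu_i$ is supported on at most two points. Write $\mu_i=(1-t_i)\delta_{v_i^0}+t_i\delta_{v_i^1}$ with $v_i^0\leq v_i^1$ and $0<t_i<1$, where the two points may coincide. The map $\varphi(x)=(v_1^{x_1},\dots,v_r^{x_r})$ from the resulting weighted cube preserves order and measure, and it does not increase distances. So $\varphi^{-1}$ takes up-sets to up-sets of the same measure, and $N^k(\varphi^{-1}(A))\subseteq\varphi^{-1}(N^k(A))$. We refer to taking these preimages as \emph{restricting to the cube}.

\begin{corollary}\label{cor:cross}
The following hold in every weighted product.
\begin{enumerate}
\item[(a)] No thin set has measure exactly $\alpha$.
\item[(b)] If $\mu(D)<\beta$, then there is a point $x\notin D$ such that every set $A$ with $\partial A\subseteq D$ has $\mu(A)>\alpha$ if $x\in A$, and $\mu(A)<\alpha$ if $x\notin A$.
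\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $A$ is thin and $\mu(A)=\alpha$. Apply Lemma~\ref{lem:compress}, then apply Lemma~\ref{lem:smooth} with $P=A^*$ and $Q=\partial A^*$, and restrict to the cube. The result is a thin up-set of measure $\alpha>0$, contradicting Lemma~\ref{lem:gap}. This proves (a).

For (b), note that $\mu(D)$ is linear in each $\mu_i$. We can therefore move $\mu_1,\dots,\mu_r$ in turn along segments to point masses without ever increasing $\mu(D)$. At the end, $\mu$ is concentrated on one point $x$, which lies outside $D$ since $\beta<1$. A set $A$ with $\partial A\subseteq D$ is thin throughout, so by (a) its measure never crosses $\alpha$. Its final measure is $1$ if $x\in A$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give $\Omega=E(G)$ the uniform measure, and let $D=\Omega\setminus E(H)$. Then $\mu(D)<\beta$, and every $s$-component of $H$ has its boundary in $D$. By Corollary~\ref{cor:cross}(b), exactly one $s$-component has measure greater than $\alpha$, namely the one containing $x$.

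Now suppose that the second assertion fails, so that $A=H_1'$ satisfies $N^{s-1}(A)\cap H_2'=\emptyset$. Let
\[
B=\Omega\setminus N^s(H_2'),\qquad C=\Omega\setminus H_2'.
\]
Then $N^s(B)\subseteq C$ and $C\setminus B=\partial H_2'$, so $\partial B\subseteq\partial H_2'$. Apply Corollary~\ref{cor:cross}(b) with $D=\partial H_2'$. The point it provides lies in $H_2'$, hence not in $B$, and so $\mu(B)<\alpha$. Altogether,
\begin{equation}\label{eq:config}
N^{s-1}(A)\cup N^s(B)\subseteq C,\qquad \mu(\partial A)<\beta,\qquad\mu(C\setminus B)<\beta,\qquad\mu(B)<\alpha<\mu(A).
\end{equation}

By Lemma~\ref{lem:compress}, we may assume that $A$, $B$ and $C$ are up-sets satisfying \eqref{eq:config}. Apply Lemma~\ref{lem:smooth} with $P=C\setminus B$ and $Q=\partial A$. Both $A$ and $B$ remain thin as the weights vary, so by Corollary~\ref{cor:cross}(a) neither of their measures crosses $\alpha$. After restricting to the cube, we therefore have three up-sets in a weighted cube that still satisfy \eqref{eq:config}.

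Lemma~\ref{lem:gap} now gives $\mu(A)\geq T(y_1)$ and $\mu(B)\leq T(y_2)$. Using Lemma~\ref{lem:cube} for the first inequality below, we obtain
\[
T(y_1-s+1)\leq\mu(N^{s-1}(A))\leq\mu(C)<T(y_2)+\beta=T(y_2-s).
\]
This is impossible, since $y_2\geq y_1+1$ and $T$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bernoulli}]
Both parts use the smoothing method of Hoeffding \cite{Hoe}. Let $(t_1,\dots,t_r)$ be the success probabilities of the trials. Suppose that $t_a$ and $t_b$ are distinct and lie in $(0,1)$, and fix the other entries. Then $(t_a+t_b,t_at_b)$ can be varied freely in an open subset of the plane, and every $p_j$ is an affine function of this pair.

Call a nonempty compact set $K\subseteq[0,1]^r$ \emph{flexible} if, at each of its points and for each such $a,b$, the pair can be moved in both directions along some line without leaving $K$. The elementary symmetric polynomials $(e_1,e_2)$ of the $t_i$ are an injective affine function of the pair, so $e_1^2+e_2^2$ is strictly convex along such a line. Hence at a point of a flexible set maximizing $e_1^2+e_2^2$, all entries in $(0,1)$ are equal. At that point, $X$ is a shifted binomial variable with at most $r$ trials.

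For (a), let $K$ be the set of vectors minimizing $Q_s(X)$. The minimum is at most $\beta<1$. At a point of $K$, at most two of the sums $w_j=p_j+\dots+p_{j+s-1}$ equal $Q_s(X)$. Indeed, by unimodality we would otherwise have three consecutive ones, $w_j=w_{j+1}=w_{j+2}$, so that $p_j=p_{j+s}$ and $p_{j+1}=p_{j+s+1}$. These probabilities are positive, because $0<Q_s(X)<1$ and the support is an interval, and this contradicts strict log-concavity.

So $Q_s(X)$ is locally the maximum of at most two affine functions of the pair. Their gradients cannot be linearly independent at a minimum, so both are constant along some line. Thus $K$ is flexible, and the minimum equals $Q_s(\Bin(m,t))$ for some $m\leq r$ and some $t$. Adding independent trials cannot increase $Q_s$, so this is at least $Q_s(\Bin(r,t))\geq\beta$.

For (b), suppose that $\Psi=\P(X<j)-\P(X\geq j+s)$ is positive. By hypothesis, $\Psi<1$. The vectors that maximize $p_{j+s}-p_j$ subject to this value of $\Psi$ form a flexible set, since along a line on which $\Psi$ is constant, an affine function with a local maximum is constant. After shifting, we may thus assume that $X\sim\Bin(m,t)$, with $0<\Psi<1$ and $p_{j+s}\geq p_j$. As $0<\P(X<j)<1$, the probabilities $p_{j-1}$ and $p_j$ are positive, and so is $p_{j+s}$. Hence $0<t<1$ and $1\leq j\leq m-s$.

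Let $c=j+\frac{s-1}{2}$ and $z_0=\frac{s+1}{2}$. For $z=z_0,z_0+1,\dots$, put $\Delta_z=p_{c+z}-p_{c-z}$, so that $\Psi=-\sum_z\Delta_z$. We will reach a contradiction by showing that $\sum_z\Delta_z\geq0$. Let $\theta=t/(1-t)$ and $q_i=p_i/p_{i-1}=\theta(m+1-i)/i$ for $1\leq i\leq m$. Then
\[
\lambda_x(w):=q_{x+w}q_{x-w}=\theta^2\,\frac{(m+1-x)^2-w^2}{x^2-w^2}
\]
is nondecreasing in $|w|$ if $x\leq\frac{m+1}{2}$, and decreasing in $|w|$ otherwise. The $q_i$ are decreasing and $q_{j+1}\cdots q_{j+s}\geq1$, so $q_j\geq1$. Taking $x=c+\frac12$, we see that the ratios $\rho(z)=p_{c+z}/p_{c-z}$ satisfy
\begin{equation}\label{eq:rho}
\rho(z_0)^2=\prod_{i=j}^{j+s}\lambda_x(i-x)\geq1,\qquad\rho(z+1)=\lambda_x\left(z+\tfrac12\right)\rho(z),
\end{equation}
as long as the probabilities involved are positive.

First suppose that $c\leq m/2$. Then \eqref{eq:rho} shows that $\lambda_x(w)\geq1$ for $w\geq s/2$. So $\rho(z)\geq1$ for all $z\leq c$, and every $\Delta_z$ is nonnegative.

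Now suppose that $c>m/2$. Then $\log\rho(z)$ is concave for $z\leq m-c$, and $\Delta_z\leq0$ for larger $z$. So there is $z_1\geq z_0$ such that $\Delta_z\geq0$ for $z\leq z_1$ and $\Delta_z\leq0$ for $z>z_1$. The indices in $q_{j+1}\cdots q_{j+s}\geq1$ are symmetric about $c+1>\frac{m+1}{2}$, and pairing them gives $\theta^2\frac{(m-c)^2}{(c+1)^2}\geq1$. Thus $t\geq\frac{c+1}{m+1}$, and so $mt\geq c$. The telescoping identity
\[
\sum_{i\geq a}(i-mt)p_i=a(1-t)p_a=\sum_{i<a}(mt-i)p_i
\]
now yields
\[
\sum_{i\geq j+s}(i-c)p_i\geq(j+s)(1-t)p_{j+s}\geq j(1-t)p_j\geq\sum_{i<j}(c-i)p_i.
\]
In other words, $\sum_zz\Delta_z\geq0$. Since $z_1\Delta_z\geq z\Delta_z$ for every $z$, we conclude that $\sum_z\Delta_z\geq0$.
\end{proof}

\section{Width problems}\label{sec:width}

It remains to match Corollary~\ref{cor:tw} with a numbering. We describe it first in the continuous cube, then apply it to Hamming graphs, and finally transfer both bounds to Johnson graphs.

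\subsection{A numbering of small bandwidth}
A natural first attempt is to split the alphabet into a low part and a high part, and to sort the points by their number of high coordinates. The difficulty lies in ordering the points within each level. We resolve it by singling out the coordinate nearest to the dividing point. Its exact position is used to break ties, and only the other $d-1$ coordinates are counted.

For $z\in[-\frac12,\frac12]^d$, choose an index $i$ minimizing $|z_i|$, preferring a negative entry in case of a tie, and call $z_i$ the \emph{leader}. Define
\[
F(z)=z_i+\#\{j\neq i:\ z_j>0\}.
\]
This is a well-defined symmetric function of $z_1,\dots,z_d$.

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
\item[(a)] Changing one coordinate changes $F$ by at most $1$.
\item[(b)] Let $Z_1,\dots,Z_d$ be independent, each uniform on $(0,\frac12)$ with probability $t$ and uniform on $(-\frac12,0)$ otherwise. Then $\P(y\leq F(Z)\leq y+s)\leq Q_s(\Bin(d-1,t))$ for every real $y$.
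\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix $z_2,\dots,z_d$ and let $z_1$ vary. Let $k$ be the number of positive entries among the fixed ones, let $w$ be their leader, and put $a=|w|\leq\frac12$. The leader of the whole vector is either $z_1$ or $w$. In the first case, $F=k+z_1\in[k-a,k+a]$. In the second case, $F\in\{k-1+a,k+a\}$ if $w>0$, and $F\in\{k-a,k+1-a\}$ if $w\leq0$. So all values of $F$ lie in $[k-1+a,k+a]$ when $w>0$, and in $[k-a,k+1-a]$ when $w\leq0$.

For (b), the signs of the $Z_i$ are independent of their absolute values, and almost surely the absolute values determine which coordinate is the leader. Hence $F(Z)=L+S$, where $L$ is the leader and $S\sim\Bin(d-1,t)$ is independent of $L$. Since $L$ has a continuous distribution, the interval $[y-L,y-L+s]$ almost surely contains exactly $s$ integers. Conditioning on $L$ gives the bound.
\end{proof}

\subsection{Hamming graphs}
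The lower bounds in Theorems~\ref{thm:hamming} and~\ref{thm:powers} for Hamming graphs are given by Corollary~\ref{cor:tw}, so we turn to the upper bound.

\begin{lemma}\label{lem:upper}
For $1\leq s<d$, we have $\bw(\Gamma_s(n,d))\leq\beta(d,s)n^d+O_d(n^{d-1})$.
\end{lemma}

\begin{proof}
Choose $t$ attaining the minimum in the definition of $\beta=\beta(d,s)$. As $\beta<1$, we have $0<t<1$. Let $g\colon[0,1]\to[-\frac12,\frac12]$ be linear on $[0,1-t]$ and on $[1-t,1]$, with $g(0)=-\frac12$, $g(1-t)=0$ and $g(1)=\frac12$. Put $\widetilde F(u)=F(g(u_1),\dots,g(u_d))$. By Lemma~\ref{lem:F}(b), every set $\{u\in[0,1]^d:\ y\leq\widetilde F(u)\leq y+s\}$ has volume at most $\beta$.

Fixing the index of the leader and the signs of all $g(u_i)$ divides $[0,1]^d$ into $d2^d$ convex regions, on each of which $\widetilde F$ is affine. A convex subset of $[0,1]^d$ with volume $v$ contains at most $vn^d+O_d(n^{d-1})$ of the points $x/n$ with $x\in[n]^d$, since its $(\sqrt d/n)$-neighborhood has volume $v+O_d(1/n)$. Therefore, uniformly in $y$,
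\begin{equation}\label{eq:window}
\#\{x\in[n]^d:\ y\leq\widetilde F(x/n)\leq y+s\}\leq\beta n^d+O_d(n^{d-1}).
\end{equation}
Number the points of $[n]^d$ in increasing order of $\widetilde F(x/n)$, breaking ties arbitrarily. By Lemma~\ref{lem:F}(a), the values of $\widetilde F$ at two adjacent points differ by at most $s$. All points numbered between them are then counted in \eqref{eq:window} for a single $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
By Corollary~\ref{cor:tw} and Lemma~\ref{lem:upper}, we only need to check that $\beta(d,1)=\beta_d$. This evaluation is known (see Mattner \cite{Mat}), and we include the short argument.

For $\frac jd\leq t\leq\frac{j+1}{d}$, the largest atom of $\Bin(d-1,t)$ is at $j$. That atom is a log-concave function of $t$, so its minimum over the interval is at an endpoint. At $t=a/d$, the largest atom equals
\[
\binom da\frac{a^a(d-a)^{d-a}}{d^d}=\frac{\gamma(a)\gamma(d-a)}{\gamma(d)},\qquad\text{where }\gamma(a)=\frac{a^a}{a!}\text{ and }\gamma(0)=1.
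\]
The ratios $\gamma(a+1)/\gamma(a)=(a+1)^a/a^a$ increase with $a$, so this expression is smallest at $a=\lfloor d/2\rfloor$.
\end{proof}

The lower bound has no error term depending on $d$, so it also applies when the dimension grows. By Stirling's formula, $\beta_d\sim\sqrt{2/(\pi d)}$. Together with Harper's bound \cite{H03}, this shows that for even $n$ the treewidth of $\Gamma(n,d)$ is also asymptotic to $\sqrt{2/(\pi d)}\,n^d$ as $d\to\infty$.

\subsection{Johnson graphs}
Both bounds pass from tuples to sets with a loss of only $O_d(n^{d-1})$.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The statement about $\Gamma_s(n,d)$ follows from Corollary~\ref{cor:tw} and Lemma~\ref{lem:upper}. Let $J=J_s(n,d)$ and $\beta=\beta(d,s)$.

Since $\widetilde F$ is symmetric, it defines a function on the $d$-subsets of $[n]$. Two adjacent sets can be listed so that they differ in at most $s$ positions, so their values differ by at most $s$. Each set accounts for $d!$ points in \eqref{eq:window}. Numbering the sets in increasing order of their values therefore gives
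\[
\bw(J)\leq\frac{\beta n^d}{d!}+O_d(n^{d-1})=\beta\binom nd+O_d(n^{d-1}).
\]

Conversely, take a tree decomposition of $J$ of minimum width. In each bag, replace every set by its $d!$ orderings, and add all points of $[n]^d$ with a repeated entry. If two points without repeated entries are adjacent in $\Gamma_s(n,d)$, then their underlying sets are equal or adjacent in $J$. So the result is a tree decomposition of $\Gamma_s(n,d)$, and Corollary~\ref{cor:tw} yields
\[
d!\,(\tw(J)+1)+\binom d2n^{d-1}\geq\beta n^d.
\]
Hence $\tw(J)\geq\beta\binom nd-O_d(n^{d-1})$, which completes the proof.
\end{proof}

We remark that the error term in Theorem~\ref{thm:hamming} cannot be removed in general, as the formula $\bw(\Gamma(n,2))=\frac12n^2+\frac12n-1$ shows. Likewise, it was shown in \cite{BBHS} that $\bw(\Gamma(6,3))=101$, whereas $\beta_3\cdot6^3=96$. Our argument does not determine the lower-order terms, and it leaves open the exact values of the three parameters for $d\geq3$.

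\begin{thebibliography}{99}

\bibitem{BBHS} J. Balogh, S. L. Bezrukov, L. H. Harper and \'A. Seress, On the bandwidth of 3-dimensional Hamming graphs, \emph{Theoret. Comput. Sci.} 407 (2008), 488--495.

\bibitem{BR} T. Y. Berger-Wolf and E. M. Reingold, Index assignment for multichannel communication under failure, \emph{IEEE Trans. Inform. Theory} 48 (2002), 2656--2668.

\bibitem{BL} B. Bollob\'as and I. Leader, Isoperimetric inequalities and fractional set systems, \emph{J. Combin. Theory Ser. A} 56 (1991), 63--74.

\bibitem{CK} L. S. Chandran and T. Kavitha, The treewidth and pathwidth of hypercubes, \emph{Discrete Math.} 306 (2006), 359--365.

\bibitem{CM} O. Cooley and R. Mycroft, The minimum vertex degree for an almost-spanning tight cycle in a 3-uniform hypergraph, \emph{Discrete Math.} 340 (2017), 1172--1179.

\bibitem{FGHT} R. Fabila-Monroy, S. G. G\'omez-Galicia, C. Hern\'andez-Cruz and A. L. Trujillo-Negrete, On the treewidth of token and Johnson graphs, preprint, 2024.

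\bibitem{HZ} J. Han and Y. Zhao, Forbidding Hamilton cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 143 (2016), 107--115.

\bibitem{H66} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{H99} L. H. Harper, On an isoperimetric problem for Hamming graphs, \emph{Discrete Appl. Math.} 95 (1999), 285--309.

\bibitem{H03} L. H. Harper, On the bandwidth of a Hamming graph, \emph{Theoret. Comput. Sci.} 301 (2003), 491--498.

\bibitem{HW} D. J. Harvey and D. R. Wood, Treewidth of the line graph of a complete graph, \emph{J. Graph Theory} 79 (2015), 48--54.

\bibitem{Hoe} W. Hoeffding, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 27 (1956), 713--721.

\bibitem{LSV} R. Lang, M. Schacht and J. Volec, Tight Hamiltonicity from dense links of triples, arXiv:2403.14518.

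\bibitem{LL} L. Lichev and S. Luo, Large monochromatic components in colorings of complete hypergraphs, arXiv:2302.04487.

\bibitem{LWZZ} H. Lin, G. Wang, J. Zhang and W. Zhou, Large tight components and Dirac thresholds for tight Hamilton cycles, arXiv:2610.38560.

\bibitem{Luc} B. Lucena, Achievable sets, brambles, and sparse treewidth obstructions, \emph{Discrete Appl. Math.} 155 (2007), 1055--1065.

\bibitem{Luo} S. Luo, On connected components with many edges, arXiv:2111.13342.

\bibitem{Mat} L. Mattner, Mean absolute deviations of sample means and minimally concentrated binomials, \emph{Ann. Probab.} 31 (2003), 914--925.

\bibitem{ST} P. D. Seymour and R. Thomas, Graph searching and a min-max theorem for tree-width, \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{WCLL} Y. Wang, M. Cao, Z. Lv and M. Lu, Treewidth of generalized Hamming graph, bipartite Kneser graph and generalized Petersen graph, preprint, 2024.

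\end{thebibliography}
\end{document}
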